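\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Unimodality of the number of clusters for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bond percolation, the numbers of clusters of a planar graph and of its dual differ by a shifted binomial variable. We describe the law of each count. For all but finitely many connected simple plane graphs whose inner faces have at most $D$ sides, the number of clusters is unimodal at every $p\in(0,1)$. With no condition on the faces, the same holds for $p\le 1-1/D$. We also prove a local limit theorem with all finite differences, and a joint local limit theorem for the graph and its dual. The results apply to Archimedean and Laves lattices, at the critical point as elsewhere.
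\end{abstract}

\section{Introduction}

Open each edge of a finite graph independently with probability $p$ and count the connected components. Up to normalization, the generating function of this count is the Potts partition function, hence a value of the Tutte polynomial. Sykes and Essam \cite{SE} compared its mean on a lattice and on the dual lattice in order to locate percolation thresholds. Billiot, Corset and Fontenas \cite{BCF} treated arbitrary connected planar graphs. They showed that the primal and dual counts differ by a shifted binomial variable, and they wrote the factorial moments as derivatives of the Tutte polynomial. Their formulas leave open the shape of the law of either count.

On a fixed lattice, this law is understood near its mean. Central limit theorems were proved by Cox and Grimmett \cite{CG}, by Zhang \cite{Zh} for every $p$ on $\mathbb Z^d$, and by de Ara\'ujo, Machado and Coletti \cite{AMC} on quasi-transitive graphs of subexponential growth. Penrose and Peres \cite{PePe} obtained a local limit theorem for site percolation on $\mathbb Z^d$. These results are not precise enough to compare two neighbouring probabilities, either near the mean or in the tails. On the combinatorial side, the limit $p\to0$ counts spanning forests by their number of trees, and this sequence is log-concave \cite{Le}. Br\"and\'en and Huh \cite{BH} proved that the Potts partition function with $0<q\le1$ is log-concave in the edge variables. But the number of clusters is the exponent of $q$, and its law is not log-concave in general. We shall see that log-concavity fails near $p=1$ for every simple graph that contains a cycle.

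Our main result, Theorem \ref{main}, is that unimodality survives. It holds simultaneously for all $p\in(0,1)$ on every large connected simple plane graph with bounded inner faces. It also holds on every large connected simple planar graph if $p$ stays away from $1$. No symmetry and no bound on the degrees is needed. We know of no earlier proof, even for the square grid. Theorems \ref{llt} and \ref{joint} give local limit theorems that are uniform over these graphs. The second one extends the binomial law of \cite{BCF} to the joint law of the two counts.

Section 2 recalls the Tutte polynomial and writes each count as a mixture of binomial variables. Section 3 studies the two tails and the centre of the law, and then proves the theorems. Section 4 treats wheels, strips and lattices.

\section{Tutte polynomial}

\subsection{Definition and dual graph}

Let $G=(V,E)$ be a connected loopless graph with $n\ge2$ vertices and $m$ edges. Each edge is open with probability $p\in(0,1)$ and closed with probability $\eps=1-p$. Let $A$ be the set of open edges and $k$ the number of clusters, that is, of components of $(V,A)$. If $G$ is a plane graph, an edge of its dual $G^\star$ is open when the corresponding edge of $G$ is closed, and $k^\star$ is the number of dual clusters. Put $Y=k-1$ and $Y^\star=k^\star-1$. Theorem 3.1 of \cite{BCF}, a form of Euler's relation, reads
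\begin{equation}\label{euler}
Y^\star-Y=|A|-n+1 .
\end{equation}
Thus $Y^\star$ is the number of independent open cycles. For a nonplanar graph we take (\ref{euler}) as the definition of $Y^\star$. The Tutte polynomial is
\[
T(G,x,y)=\sum_{A\subset E}(x-1)^{Y}(y-1)^{Y^\star}=\sum_{a,b}t_{ab}\,x^ay^b ,
\]
and its coefficients $t_{ab}$ are nonnegative \cite{Tu}. We write
\[
P_j=\PP(Y=j),\quad F_j=\PP(Y\le j),\quad \rho_j=P_{j+1}/F_j,\quad \mu=\E Y,\quad \sigma^2=\Var Y .
\]
Note that $P_j>0$ exactly when $0\le j\le n-1$.

\subsection{Binomial mixtures}

By (\ref{euler}), the probability of $A$ is $p^{n-1}\eps^{m-n+1}(\eps/p)^Y(p/\eps)^{Y^\star}$. Let $(I,I^\star)$ take the value $(a,b)$ with probability proportional to $t_{ab}\,p^{-a}\eps^{-b}$. Then
\begin{equation}\label{mix}
\E\big[z^{Y}z'^{\,Y^\star}\big]=\frac{T(G,1+z\eps/p,\,1+z'p/\eps)}{T(G,1/p,1/\eps)}
=\E\big[(p+\eps z)^{I}(\eps+pz')^{I^\star}\big].
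\end{equation}
So we may suppose that, given $(I,I^\star)$, the variables $Y$ and $Y^\star$ are independent with laws $\mathrm{Bin}(I,\eps)$ and $\mathrm{Bin}(I^\star,p)$. One consequence is that the law of $Y$ cannot stop increasing abruptly.

\begin{lem}\label{descent}
If $1\le j\le n-2$ and $P_{j+1}\le P_j$, then $\rho_j\le 8/\sqrt{pj}$.
\end{lem}

\begin{proof}
Write $(I)_l=I(I-1)\cdots(I-l+1)$. By (\ref{mix}), $l!\,(p/\eps)^lP_l=\E[(I)_l\,p^I]$. Hence
\[
a_l:=(l+1)\frac{p}{\eps}\frac{P_{l+1}}{P_l}
\]
is the mean of $I-l$ under the law of $I$ tilted by $(I)_l\,p^I$. Under the same law, $a_la_{l+1}$ is the mean of $(I-l)(I-l-1)$, which is at least $a_l^2-a_l$. Therefore $a_l\le a_{l+1}+1$ for $l\le n-3$.

The hypothesis gives $a_j\le(j+1)p/\eps$, so $a_{j-i}\le (j+1)p/\eps+i$. For $1\le i\le\sqrt{pj}$ we have $i\le(j+1)/2$, and
\[
\frac{P_{j-i+1}}{P_{j-i}}\le 1+\frac{i}{p(j+1-i)}\le\exp\Big(\frac{2i}{pj}\Big).
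\]
Multiplying these bounds gives $P_j\le \exp(2)P_{j-i}\le8P_{j-i}$ for $0\le i\le\sqrt{pj}$. Thus $F_j\ge\sqrt{pj}\,P_j/8\ge\sqrt{pj}\,P_{j+1}/8$.
\end{proof}

\section{Law of the number of clusters}

\subsection{Definitions and notation}

Fix an integer $D\ge3$. Let $\mathcal P_D$ be the class of connected loopless plane graphs with at most $D$ edges between any two vertices. It contains every connected simple plane graph. A pair $(G,p)$ is \emph{admissible} if $G\in\mathcal P_D$ and at least one of the following holds:
\begin{itemize}
\item[(a)] all faces of $G$, with at most one exception, have degree at most $D$;
\item[(b)] $p\le1-1/D$.
\end{itemize}
The law of $k$ is \emph{unimodal} if $P_0\le\dots\le P_{j_0}\ge\dots\ge P_{n-1}$ for some $j_0$. We put $\Delta P_j=P_{j+1}-P_j$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

For a function $X$ of $A$, let $\nabla_eX=X(A\setminus e)-X(A\cup e)$. The Efron--Stein inequality states that
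\begin{equation}\label{ES}
\Var X\le p\eps\sum_{e}\E(\nabla_eX)^2 .
\end{equation}
In particular $\sigma^2\le mp\eps$.

A \emph{cut} is the set of edges leaving a set of vertices, and a \emph{bond} is a minimal nonempty cut. A cut is closed if all its edges are closed. The closed cuts form a vector space of dimension $Y$ over $\mathbb F_2$, spanned by the closed bonds. A \emph{$K$-packing} is a family of pairwise disjoint nonempty cuts $B$ with $|B|\le K$. Its \emph{weight} is $\Lambda=\sum_B\eps^{|B|}$.

\subsection{An inequality for the tails}

For $0<x<1$ put
\[
J(x)=\varphi(\Phi^{-1}(x)),\qquad \chi(x)=J'(x)/J(x).
\]
We have $J'=-\Phi^{-1}$ and $J''=-1/J$. So $J$ is concave, it vanishes at $0$ and $1$, and
\begin{equation}\label{chi}
-\frac1{1-x}\le\chi(x)\le\frac1x,\qquad \chi(x)\le0\ \text{ for } x\ge\tfrac12 .
\end{equation}

The next proposition is our tool for the tails. It is an analogue of Ehrhard's inequality \cite{Eh}. Its proof combines a maximum principle, in the spirit of Borell \cite{Bo}, with induction by contraction, as in \cite{BH,ALOV}.

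\begin{pro}\label{hess}
Let $M$ be a matroid of positive rank on a finite set $S$. For $w\in(0,\infty)^S$, select each $e\in S$ independently with probability $1-\exp(-w_e)$. Let $R(w)$ be the probability that the selected set spans $M$. Then the Hessian $H$ of $R$ satisfies
\[
\xi^{T}H\xi\le\chi(R)\,(\xi\cdot\nabla R)^2\qquad\text{for all }\xi\in\mathbb R^S .
\]
\end{pro}

\begin{proof}
\emph{Step 1: a scalar inequality.} For $0<x\le x+d<1$ we claim that
\begin{equation}\label{scalar}
\chi(x+d)\,\big(1+\chi(x)d\big)^2\le\chi(x)+\big(\chi'(x)+2\chi(x)^2\big)d .
\end{equation}
Let $f(d)=J(x+d)$ and let $\ell(d)=J(x)+J'(x)d$ be its tangent at $0$. Then $\ell\ge f>0$, and in particular $1+\chi(x)d>0$. Since $\chi'=-J^{-2}-\chi^2$, multiplication by $J(x)^2$ turns (\ref{scalar}) into
\[
(\ell/f)\,(f'\ell-f\ell')\le-d .
\]
The function $f'\ell-f\ell'$ vanishes at $0$ and has derivative $f''\ell=-\ell/f\le-1$. It is therefore at most $-d$, and the claim follows from $\ell/f\ge1$.

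\emph{Step 2: a first bound.} We use the following result of Br\"and\'en and Huh \cite[Theorem 1 and its stated consequence]{BH}. For a matroid with rank function $r$ and for $0<q\le1$, the polynomial $\sum_Xq^{-r(X)}\prod_{e\in X}x_e$ is log-concave on the positive orthant. Multiply it by $q^{r(S)}$ and let $q\to0$. The generating polynomial of the spanning sets is then log-concave.

Apply this after replacing each $e$ by $s$ parallel copies with variable $w_e/s$. As $s\to\infty$ the polynomial tends to $\exp(\sum_e w_e)R(w)$. So $\log R$ is concave, that is,
\begin{equation}\label{lc}
\xi^TH\xi\le(\xi\cdot\nabla R)^2/R .
\end{equation}

\emph{Step 3: induction on the rank.} Loops play no role and may be deleted. In rank one, $R=1-\exp(-\sum_e w_e)$ and $\xi^TH\xi=-(\xi\cdot\nabla R)^2/(1-R)$, so (\ref{chi}) gives the result.

Suppose the rank is at least two. Let $R^e$ and $H^e$ be the function and the Hessian attached to the contraction $M/e$. Then
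\[
d_e:=\partial_eR=R^e-R>0 .
\]
Fix $w$ and evaluate all functions at $tw$, for $t>0$. A dot denotes the derivative in $t$. Define
\[
\gamma(t)=\sup\{\xi^TH\xi:\ \xi\cdot\nabla R=1\}.
\]
By (\ref{lc}), $\gamma\le1/R$. A quadratic function bounded above on a hyperplane is concave there and attains its supremum. So $\gamma$ and its maximizers are exactly the solutions of the linear system
\begin{equation}\label{lagr}
H\xi=\gamma\nabla R,\qquad \xi\cdot\nabla R=1 .
\end{equation}
This system is solvable for each $t$ and has analytic coefficients. By Cramer's rule it has a meromorphic solution $(\xi(t),\gamma(t))$, valid outside a discrete set of $t$. Moreover $\gamma$ is locally bounded, since the test vector $\nabla R/|\nabla R|^2$ bounds it below. We may thus redefine $\gamma$ on the discrete set so that it is analytic on $(0,\infty)$.

Outside this set, (\ref{lagr}) gives
\[
\dot\xi^{\,T}H\xi=\gamma\,\dot\xi\cdot\nabla R=-\gamma\,\xi^THw=-\gamma^2\sum_ew_ed_e,
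\qquad \xi\cdot\nabla R^e=1+\gamma d_e .
\]
Also $\dot H=\sum_ew_e(H^e-H)$. Differentiating $\gamma=\xi^TH\xi$ and applying the induction hypothesis to each $M/e$, we obtain
\[
\dot\gamma\le\sum_ew_e\big[\chi_e(1+\gamma d_e)^2-\gamma-2\gamma^2d_e\big],\qquad \chi_e:=\chi(R+d_e).
\]
By continuity this holds for all $t>0$.

Write $\chi=\chi(R)$ and $y=\gamma-\chi$. Subtract $\dot\chi=\chi'(R)\sum_e w_ed_e$ and expand in powers of $y$. The constant term is nonpositive by (\ref{scalar}), so
\[
\dot y\le\sum_ew_e\Big[y\big(2\chi_ed_e(1+\chi d_e)-1-4\chi d_e\big)+y^2d_e(\chi_ed_e-2)\Big].
\]
We have $\chi_ed_e\le1$ by (\ref{chi}), and $1+\chi d_e>0$. Wherever $y>0$ it follows that
\[
\dot y\le y\sum_ew_e(1-2\chi d_e)=y\Big(\sum_ew_e-2\frac{d}{dt}\log J(R)\Big).
\]
Thus $u=\exp(-t\sum_e w_e)\,J(R)^2\,y$ is nonincreasing wherever it is positive. If $u(t_0)>0$, then $u\ge u(t_0)$ on $(0,t_0]$. But as $t\to0$ we have $R\to0$ and $u\le J(R)^2/R\to0$, because $J(x)\sim x\sqrt{2\log(1/x)}$. Hence $y\le0$ everywhere.

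This proves the inequality when $\xi\cdot\nabla R\ne0$ and $t$ is outside the discrete set. The remaining cases follow by continuity.
\end{proof}

\begin{cor}\label{tails}
For every connected graph and every $p$:
\begin{itemize}
\item[(i)] the sequence $\rho_j$ is nonincreasing;
\item[(ii)] $P_{j+2}\le P_{j+1}$ whenever $F_j\ge1/2$.
\end{itemize}
\end{cor}

\begin{proof}
Fix $0\le j\le n-2$; larger $j$ are trivial. Let $r_G$ be the rank function of $G$ and let $U$ be a set of $s$ new elements. Consider the matroid on $E\cup U$ with rank function
\[
r(X)=\min\{n-1-j,\ r_G(X\cap E)+|X\cap U|\}.
\]
Take $w_e=-\log\eps$ on $E$, and let the weights on $U$ tend to $0$. In the limit, for distinct $a,b\in U$,
\[
R=F_j,\qquad \partial_aR=P_{j+1}=-\partial_a^2R,\qquad \partial_a\partial_bR=P_{j+2}-P_{j+1}.
\]
Apply Proposition \ref{hess} with $\xi=\mathbf 1_U/s$ and let $s\to\infty$. This gives
\[
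P_{j+2}-P_{j+1}\le\chi(F_j)\,P_{j+1}^2 .
\]
Both assertions now follow from (\ref{chi}).
\end{proof}

\subsection{A criterion for unimodality}

\begin{lem}\label{pack}
Suppose that $G$ has a $K$-packing of weight $\Lambda$. Then:
\begin{itemize}
\item[(i)] $\sigma^2\ge p\Lambda$, and $\E z^Y\le\exp(-(1-z)\Lambda)$ for $0\le z\le1$;
\item[(ii)] $|\E\exp(\mathrm i\theta Y)|\le\exp(-p\Lambda\theta^2/10)$ for $|\theta|\le\pi$;
\item[(iii)] $\rho_j>1$ whenever $j\ge0$ and $j+K<2^{-K}\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be the number of closed cuts in the packing. It is a sum of independent indicators and has mean $\Lambda$. Disjoint nonempty cuts are linearly independent, so $N\le Y$. This gives the bound on $\E z^Y$. By (\ref{mix}) we also have $\sigma^2\ge\E\Var(Y\mid I)=p\mu\ge p\Lambda$.

For (ii), put $z=1-p\theta^2/10\in(0,1]$. Then
\begin{equation}\label{modulus}
|p+\eps\exp(\mathrm i\theta)|\le1-p\eps(1-\cos\theta)\le p+\eps z .
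\end{equation}
By (\ref{mix}), $|\E\exp(\mathrm i\theta Y)|\le\E(p+\eps z)^I=\E z^Y$, and (i) applies.

For (iii), closing all edges of a cut $B$ of the packing raises $Y$ by at most $K$. Hence $\PP(B\text{ closed},\,Y\le j+K)\ge\eps^{|B|}F_j$. Summing over $B$ and using $N\le Y$ gives $(j+K)F_{j+K}\ge\Lambda F_j$. By Corollary \ref{tails}(i),
\[
(1+\rho_j)^K\ge F_{j+K}/F_j\ge\Lambda/(j+K)>2^K.\qedhere
\]
\end{proof}

We say that a sequence of pairs $(G,p)$ has \emph{type N} if:
\begin{itemize}
\item $\sigma\to\infty$ and $(Y-\mu)/\sigma$ converges in law to a standard normal variable;
\item for some constants $K$ and $\alpha>0$, each graph has a $K$-packing with $p\Lambda\ge\alpha\sigma^2$.
\end{itemize}
It has \emph{type P} if $\sigma$ is bounded and either $Y$ or $n-1-Y$ converges in law to a Poisson variable, whose mean may be zero.

\begin{pro}\label{crit}
Along a sequence of type N or P with $n\to\infty$, the law of $k$ is eventually unimodal. Along a sequence of type N, for every integer $s\ge0$,
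\begin{equation}\label{local}
\sup_{j\in\mathbb Z}\Big|\sigma^{s+1}\Delta^sP_j-\varphi^{(s)}(x_j)\Big|\to0,\qquad x_j=\frac{j-\mu}{\sigma}.
\end{equation}
\end{pro}

\begin{proof}
\emph{Type N.} Let $\psi$ be the characteristic function of $(Y-\mu)/\sigma$. Fourier inversion gives
\[
\sigma^{s+1}\Delta^sP_j=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\big[\sigma(\exp(-\mathrm iu/\sigma)-1)\big]^s\exp(-\mathrm iux_j)\,\psi(u)\,du .
\]
Here $\psi(u)\to\exp(-u^2/2)$. By Lemma \ref{pack}(ii) the integrand is bounded by $|u|^s\exp(-\alpha u^2/10)$. Dominated convergence proves (\ref{local}). As in \cite{PePe}, it is a binomial component that turns the central limit theorem into a local one.

Fix $b=1+8\sqrt{2^{K+1}/\alpha}$. By (\ref{local}) with $s=1$ and $s=2$, eventually
\[
\begin{array}{ll}
\Delta P_j>0&\text{for }-b\le x_j\le-\frac12,\\[2pt]
\Delta^2P_j<0&\text{for }|x_j|\le\frac12,\\[2pt]
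\Delta P_j<0&\text{for }\frac12\le x_j\le1 .
\end{array}
\]
For $x_j\ge1$ we eventually have $F_{j-1}\ge1/2$, so $\Delta P_j\le0$ by Corollary \ref{tails}(ii).

It remains to show that $\Delta P_j>0$ for $0\le j\le j_1:=\lfloor\mu-b\sigma\rfloor$. We have $\sigma\rho_{j_1}\to\varphi(b)/\Phi(-b)>b$. By Corollary \ref{tails}(i), eventually
\begin{equation}\label{haz}
\rho_j\ge b/\sigma\qquad\text{for all }0\le j\le j_1 .
\end{equation}
Suppose that $P_{j+1}\le P_j$ for such a $j$. Then $\rho_j\le1$, so $j+K\ge2^{-K}\Lambda$ by Lemma \ref{pack}(iii). Since $\Lambda\to\infty$, this gives $pj\ge2^{-K-1}\alpha\sigma^2$. Lemma \ref{descent} now yields $\rho_j\le(b-1)/\sigma$, contrary to (\ref{haz}).

Thus $\Delta P_j$ is positive for $x_j\le-\frac12$, decreasing for $|x_j|\le\frac12$, and nonpositive for $x_j\ge\frac12$. The law is unimodal.

\emph{Type P.} Let $\Pi$ be the limiting Poisson variable and $\lambda$ its mean. If $\lambda=0$, take $j_2=0$ below. If $\lambda>0$, the difference $\PP(\Pi=i+1)-\PP(\Pi=i)$ has the sign of $\lambda-i-1$. It vanishes for at most one $i$, which lies between the positive and the negative differences. So in either case the first $j_2+1$ differences of the converging law eventually have a unimodal sign pattern.

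If $Y$ converges to $\Pi$, choose $j_2$ with $\PP(\Pi\le j_2)>1/2$. By Corollary \ref{tails}(ii), eventually $\Delta P_j\le0$ for all $j>j_2$.

If $n-1-Y$ converges to $\Pi$, choose $j_2$ with $\PP(\Pi=j_2)>\PP(\Pi>j_2)$. Then eventually $\rho_{n-2-j_2}>1$. By Corollary \ref{tails}(i), $P_{j+1}>F_j\ge P_j$ for all $0\le j\le n-2-j_2$.

In both cases the law is unimodal.
\end{proof}

\subsection{Limit laws for planar graphs}

\begin{pro}\label{types}
Every sequence of admissible pairs with $n\to\infty$ has a subsequence of type N or of type P.
\end{pro}

\begin{proof}
By planarity, any $s$ vertices of $G$ span at most $3Ds$ edges. So $n-1\le m\le3Dn$, and at least $n/2$ vertices have degree at most $K:=12D$. Among these we can choose $n/(2K+2)$ or more that are pairwise nonadjacent. Their stars form a $K$-packing with
\begin{equation}\label{stars}
\Lambda\ge n\eps^K/(2K+2).
\end{equation}
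If $\eps$ is bounded away from $0$, then (\ref{stars}), Lemma \ref{pack}(i) and $\sigma^2\le mp$ show that $\sigma^2$, $p\Lambda$ and $np$ have the same order. We pass to a subsequence along which $p$ converges, and distinguish three cases.

\medskip\noindent\emph{Case 1: the limit of $p$ lies in $(0,1)$.} Here $\sigma^2$ has order $n$, and only asymptotic normality remains to be proved. Let $\vol(C)$ be the sum of the degrees in $G$ of the vertices of a cluster $C$. Fix an integer $L$ and put
\[
g(C)=\min\{1,\vol(C)/L\},\qquad X_L=\sum_Cg(C).
\]

We bound $\Var X_L$ by the method of Aizenman, Kesten and Newman \cite{AKN}, in the martingale form of Hutchcroft \cite{Hu}. Since $0\le\nabla_eX_L\le1$, inequality (\ref{ES}) and Russo's formula give
\[
\Var X_L\le p\eps\sum_e\E\nabla_eX_L=-p\eps\frac{d}{dp}\E X_L .
\]
A given connected subgraph $C$ is a cluster with probability $p^{o}\eps^{c}$. Here $o$ is its number of edges and $c$ is the number of other edges meeting it. Put $h(C)=\eps o-pc$, and let $C_v$ be the cluster of $v$. Differentiation gives
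\[
p\eps\frac{d}{dp}\E X_L=\E\sum_Cg(C)h(C)=\sum_v\deg(v)\,\E\frac{h(C_v)}{\max\{L,\vol(C_v)\}} .
\]
Explore $C_v$ one edge at a time. Then $h(C_v)=M_\tau$, where $M$ is a martingale with increments $\mathbf 1_{e\in A}-p$, stopped at the time $\tau=o+c\le\vol(C_v)$. Doob's inequality gives $\E\max_{s\le t}|M_s|\le\sqrt t$. Splitting the values of $\tau$ dyadically, we get
\[
\E\frac{|M_\tau|}{\max\{L,\tau\}}\le\sum_{i\ge0}\frac{\sqrt{2^{i+1}L}}{2^iL}\le\frac5{\sqrt L}.
\]
Therefore
\begin{equation}\label{XL}
\Var X_L\le10\,m/\sqrt L .
\end{equation}

On the other hand, $k-X_L=\sum_v(1-g(C_v))/|C_v|$, where $|C_v|$ is the number of vertices of $C_v$. Each term lies in $[0,1]$. The term of $v$ is determined by the edges meeting those vertices that are joined to $v$ by a path of length less than $L$ whose vertices all have degree less than $L$. So the terms have a dependency graph of degree bounded in terms of $L$.

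A sum of $O(n)$ uniformly bounded variables with a dependency graph of bounded degree is asymptotically normal if its variance has order $n$ \cite{Ja}. By (\ref{XL}), this applies to $k-X_L$ for every large fixed $L$. Letting $n\to\infty$ and then $L\to\infty$ shows that $k$ is asymptotically normal. The sequence has type N.

\medskip\noindent\emph{Case 2: $p\to0$.} Let $\eta$ be the average over $e$ of the probability that the ends of $e$ are joined in $A\setminus e$. At most $6Dm/L$ edges have both ends of degree greater than $L$. For any other edge this probability is at most $Lp$. So $\eta\le6D/L+Lp$ for every $L$, and $\eta\to0$.

The variable $Y^\star$ is at most the number of edges on open cycles, so $\E Y^\star\le mp\eta$. By (\ref{ES}), also $\Var Y^\star\le mp\eta$. Now (\ref{euler}) reads $n-1-Y=|A|-Y^\star$, with $|A|$ binomial. Along a further subsequence, either $mp\to\infty$ and we have type N, or $mp$ converges and we have type P.

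\medskip\noindent\emph{Case 3: $p\to1$.} Condition (a) now holds. In this case the implied constants depend only on $D$.

The bonds of $G$ are the cycles of $G^\star$, in which all vertices but at most one have degree at most $D$. A dual cycle of length $l$ can be opened into a walk whose $l-1$ inner vertices have degree at most $D$. Hence each edge lies in at most $lD^{l-1}$ bonds of size $l$.

Call a bond \emph{short} if it has at most $K$ edges, and \emph{long} otherwise. Let $Z$ be the number of closed short bonds and $\lambda=\E Z$. The star of a vertex of degree at most $K$ contains a short bond, and a bond lies in at most two stars. So $\lambda\ge n\eps^K/4$, and
\begin{equation}\label{long}
\sum_{B\text{ long}}|B|\,\eps^{|B|}\le m\sum_{l>K}lD^{l-1}\eps^l=O(\eps\lambda).
\end{equation}
Each short bond meets $O(1)$ other short bonds, and no bond contains another. Hence
\begin{equation}\label{pairs}
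\sum_{\substack{B\ne B'\text{ short}\\ B\cap B'\ne\emptyset}}\eps^{|B\cup B'|}=O(\eps\lambda).
\end{equation}
Also, the short bonds split into $O(1)$ classes of pairwise disjoint bonds. One class is a $K$-packing with weight of order $\lambda$.

By (\ref{pairs}), $\Var Z=\lambda(1+O(\eps))$. We now use the Chen--Stein bound for indicators $X_B$ with a dependency graph \cite{BHJ}. It says that their sum is within total variation distance
\[
\min(1,\lambda^{-1})\Big(\sum_B(\E X_B)^2+\sum_{B\sim B'}\big(\E X_B\,\E X_{B'}+\E[X_BX_{B'}]\big)\Big)
\]
of the Poisson law of mean $\lambda$, the second sum being over ordered adjacent pairs. For $Z$ this distance is $O(\eps)$.

If no long bond is closed and the closed short bonds are disjoint, then $Y=Z$. So $\PP(Y\ne Z)=O(\eps\lambda)$ by (\ref{long}) and (\ref{pairs}). Next, $\nabla_e(Y-Z)$ is bounded. It vanishes unless, once $e$ is closed, $e$ lies in a closed long bond or in two closed short bonds. By (\ref{ES}), (\ref{long}) and (\ref{pairs}), we get $\Var(Y-Z)=O(\eps\lambda)$. In particular $\sigma^2\sim\lambda$.

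Along a further subsequence, either $\lambda\to\infty$ and we have type N, or $\lambda$ converges and we have type P.
\end{proof}

\subsection{Unimodality and local limit theorems}

\begin{teo}\label{main}
For every $D$ there is $n_0(D)$ such that the number of clusters is unimodal for every admissible pair $(G,p)$ with $n\ge n_0(D)$.
\end{teo}

\begin{proof}
Otherwise there is a sequence of admissible counterexamples with $n\to\infty$. By Proposition \ref{types} it has a subsequence of type N or P. This contradicts Proposition \ref{crit}.
\end{proof}

\begin{teo}\label{llt}
Along any sequence of admissible pairs with $\sigma\to\infty$, the limit (\ref{local}) holds for every $s\ge0$. In particular every mode of $k$ equals $\E k+o(\sigma)$.
\end{teo}

\begin{proof}
Since $\sigma^2\le3Dn$, we have $n\to\infty$. Type P is excluded, so every subsequence has a further subsequence of type N, to which Proposition \ref{crit} applies. The statement on modes follows from (\ref{local}) with $s=0$.
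\end{proof}

\begin{teo}\label{joint}
Suppose that $G$ and $G^\star$ belong to $\mathcal P_D$ and that $1/D\le p\le1-1/D$. Let $\Sigma$ be the covariance matrix of $(k,k^\star)$. Then both eigenvalues of $\Sigma$ have order $n$. Moreover, uniformly in $G$, $p$, $i$ and $j$ as $n\to\infty$,
\[
\PP(k=i,\ k^\star=j)=\frac{\exp(-\frac12u^T\Sigma^{-1}u)}{2\pi\sqrt{\det\Sigma}}+o\Big(\frac1n\Big),
\qquad u=(i-\E k,\ j-\E k^\star).
\]
\end{teo}

\begin{proof}
The numbers of vertices of $G$ and of $G^\star$ both have order $m$. By (\ref{stars}), both graphs have packings with weight of order $n$. Conditioning on $(I,I^\star)$ shows that $\Sigma-\mathrm{diag}(p\,\E Y,\ \eps\,\E Y^\star)$ is positive semidefinite. With (\ref{ES}), this gives the order of the eigenvalues.

By (\ref{euler}), a linear combination of $k$ and $k^\star$ is, up to a constant, a combination of $k$ and $|A|$. The argument of Case 1 applies after adding the edge indicators to the dependency graph. So each nonzero combination is asymptotically normal.

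For $|\theta|,|\theta'|\le\pi$ put $z=1-p\theta^2/10$ and $z'=1-\eps\theta'^2/10$. By (\ref{mix}), (\ref{modulus}) and Lemma \ref{pack}(i) for both graphs,
\[
|\E\exp(\mathrm i\theta Y+\mathrm i\theta'Y^\star)|\le\E\big[z^Yz'^{\,Y^\star}\big]\le\min\{\E z^Y,\E z'^{\,Y^\star}\}\le\exp\big(-cn(\theta^2+\theta'^2)\big),
\]
where $c>0$ depends only on $D$. Pass to a subsequence along which $\Sigma/n$ converges. Fourier inversion and dominated convergence then give the result, as for (\ref{local}).
\end{proof}

\noindent{\bf Some remarks.}
(1) Unimodality cannot be replaced by log-concavity in Theorem \ref{main}. Let $G$ be simple and connected, and let $c_j$ be the least number of closed edges giving $Y=j$. As $p\to1$, $P_j$ has order $\eps^{c_j}$. Log-concavity for values of $p$ arbitrarily close to $1$ therefore forces $(c_j)$ to be convex. But $c_0=0$, $c_{n-2}=m-1$ and $c_{n-1}=m$. Convexity gives $m\le n-1$, so $G$ is a tree.

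(2) The theorem has no analogue for general matroids. Take the uniform matroid of rank $r=(m+\sqrt m)/2$ on $m$ elements, with $m$ an even square and $p=1/2$. The corank of $A$ is $\max(r-|A|,0)$. Its law has $P_0\to\Phi(-1)$ and $P_1<P_2\to0$, so it is not unimodal.

(3) Cases 1 and 2 use planarity only to know that $s$ vertices span at most $3Ds$ edges. For $p$ bounded away from $1$, Theorems \ref{main} and \ref{llt} therefore hold for all connected loopless graphs with this property. Boxes of $\mathbb Z^d$ are an example.

\section{Applications}

\subsection{Finite planar graphs}

Take $p=1/2$ and $D=3$. Theorem \ref{main} says that, for all but finitely many connected simple planar graphs, the number of spanning subgraphs with exactly $j$ components is unimodal in $j$.

For all but finitely many simple plane triangulations, condition (a) gives more. The Potts partition function $\sum_Aq^{k}v^{|A|}$ has unimodal coefficients as a polynomial in $q$, for every $v>0$.

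The dual count is covered under a symmetric hypothesis.

\begin{cor}\label{both}
Let $G$ be a connected, simple, bridgeless plane graph. Suppose that all faces but at most one, and all vertices but at most one, have degree at most $D$. If $n$ is large enough in terms of $D$, then $k$ and $k^\star$ are both unimodal for every $p\in(0,1)$. Theorem \ref{joint} also applies to $G$.
\end{cor}

\begin{proof}
The dual is loopless because $G$ has no bridge. Of two distinct faces, one has degree at most $D$, so they share at most $D$ edges. Thus $G^\star\in\mathcal P_D$, and $G^\star$ satisfies (a). It has at least $m/D$ vertices. Apply Theorem \ref{main} to $(G,p)$ and to $(G^\star,1-p)$.
\end{proof}

Table \ref{tab} lists some families considered in \cite{BCF}, with a value of $D$ for which Corollary \ref{both} holds. For the wheel, the exceptional vertex is the centre and the exceptional face is the outer one.

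\begin{table}[h]
\centering
\begin{tabular}{|l|c|}
\hline
Family & $D$\\ \hline
Wheels & 3\\
Strips of squares or of triangles & 4\\
Regions of the square lattice & 4\\
Regions of the triangular, honeycomb or kagome lattice & 6\\
Regions of any Archimedean or Laves lattice & 12\\ \hline
\end{tabular}
\caption{A region is a cycle of the lattice together with all the vertices and edges that it encloses.}\label{tab}
\end{table}

\subsection{Infinite planar graphs}

Consider any sequence of regions of an Archimedean or Laves lattice whose sizes tend to infinity. Beyond a size that depends neither on the lattice nor on the shapes, both counts are unimodal for every $p$. In particular the law keeps a single peak while $p$ crosses the percolation threshold.

For fixed $p$, Theorem \ref{llt} transfers the relation between means in \cite{BCF} to the most probable values:
\[
\operatorname{mode}(k^\star)-\operatorname{mode}(k)=mp-n+1+o(\sqrt n).
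\]
The same holds uniformly for $p$ in a compact subset of $(0,1)$.

\medskip\noindent{\bf Concluding remarks}
\begin{itemize}
\item[1)] The proof of Theorem \ref{main} uses subsequences and gives no value of $n_0(D)$. We do not know whether the number of clusters is unimodal for every graph.
\item[2)] The one regime left open for large simple planar graphs is that of several large faces with $p$ close to $1$. Other limit laws occur there. On a cycle with $n\eps\to\lambda$, the variable $k$ converges to $\max(1,\Pi)$, where $\Pi$ is Poisson with mean $\lambda$.
\item[3)] On a tree, $Y$ is binomial and its modes are within $1$ of its mean. It would be interesting to know whether the error $o(\sigma)$ in Theorem \ref{llt} can be replaced by a constant.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AKN} M. Aizenman, H. Kesten, C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} 111 (1987), 505--531.
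\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, arXiv:1811.01816.
\bibitem{AMC} L. H. L. de Ara\'ujo, D. M. Machado, C. F. Coletti, Topology of percolation clusters: central limit theorems beyond the lattice, arXiv:2604.07579.
\bibitem{BHJ} A. D. Barbour, L. Holst, S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.
\bibitem{BCF} J.-M. Billiot, F. Corset, E. Fontenas, On the number of clusters for planar graphs, arXiv:cond-mat/0606495.
\bibitem{Bo} C. Borell, The Ehrhard inequality, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 663--666.
\bibitem{BH} P. Br\"and\'en, J. Huh, Hodge--Riemann relations for Potts model partition functions, arXiv:1811.01696. See also Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.
\bibitem{CG} J. T. Cox, G. Grimmett, Central limit theorems for associated random variables and the percolation model, \emph{Ann. Probab.} 12 (1984), 514--528.
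\bibitem{Eh} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983), 281--301.
\bibitem{Hu} T. Hutchcroft, Locality of the critical probability for transitive graphs of exponential growth, \emph{Ann. Probab.} 48 (2020), 1352--1371.
\bibitem{Ja} S. Janson, Normal convergence by higher semi-invariants with applications to sums of dependent random variables and random graphs, \emph{Ann. Probab.} 16 (1988), 305--312.
\bibitem{Le} M. Lenz, The $f$-vector of a representable-matroid complex is log-concave, \emph{Adv. in Appl. Math.} 51 (2013), 543--545.
\bibitem{PePe} M. D. Penrose, Y. Peres, Local central limit theorems in stochastic geometry, \emph{Electron. J. Probab.} 16 (2011), 2509--2544.
\bibitem{SE} M. F. Sykes, J. W. Essam, Exact critical percolation probabilities for site and bond problems in two dimensions, \emph{J. Math. Phys.} 5 (1964), 1117--1127.
\bibitem{Tu} W. T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.
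\bibitem{Zh} Y. Zhang, A martingale approach in the study of percolation clusters on the $\mathbb Z^d$ lattice, \emph{J. Theoret. Probab.} 14 (2001), 165--187.
\end{thebibliography}

\end{document}
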